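\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\md}{\lie{d}}
\newcommand{\mj}{\lie{j}}
\newcommand{\mq}{\lie{q}}
\newcommand{\mz}{\lie{z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Aut}{Aut}
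\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Span}{Span}

\title{The moduli space of ad-invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the ad-invariant metrics on an arbitrary real or complex Lie algebra up to automorphisms. Over $\C$, the cohomology class of the Cartan $3$-form, taken modulo a finite group, is a complete invariant; over $\R$ one has to add finitely many signs. It follows that the moduli space of ad-invariant metrics on an irreducible complex Lie algebra is the quotient of a vector space, or of the complement of a hyperplane, by a finite linear group. We prove that every such quotient occurs, and that it does so on a $3$-step nilpotent Lie algebra.

We also classify up to isometry the pseudo-Riemannian metrics whose Levi-Civita connection is that of a given simply connected symmetric space, and we show that all the real quotients of the above form occur for solvable symmetric spaces.
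\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C30; \emph{Secondary} 17B30, 17B40, 17B56, 53C35, 53C50}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}
A symmetric bilinear form $B$ on a finite-dimensional Lie algebra $\g$ over $\K=\R,\C$ is \emph{ad-invariant} if
\[B([X,Y],Z)=B(X,[Y,Z]),\quad\text{for all }X,Y,Z\in\g,\]
and it is an \emph{ad-invariant metric} if it is also nondegenerate. These metrics describe bi-invariant pseudo-Riemannian metrics on Lie groups and, in the presence of an involution, pseudo-Riemannian symmetric spaces \cite{CP,KO}. We refer to \cite{Ov} for a survey.

The classification of Lie algebras with an ad-invariant metric consists of two problems. One has to list the Lie algebras that carry such a metric, and then, for each of them, to describe the \emph{moduli space} $\cM$ of ad-invariant metrics modulo automorphisms. The double extension of Medina and Revoy \cite{MR85} addresses both at once, and complete lists are known in low dimension or low index \cite{BK,FS,Ka}. This paper solves the second problem for all Lie algebras.

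So far, that problem has been understood when the metric is definite \cite{FT}, and when $\cM$ is very small. A sufficient condition for uniqueness up to scale appears in \cite{MR93}. Conti, del Barco and Rossi \cite{CdBR} characterized the Lie algebras on which the metric is unique up to automorphisms and signs, which they call \emph{solitary}, and studied the case in which the automorphism group acts with cohomogeneity one. In a separate line of research, Cornulier \cite{Co} studied the \emph{Koszul map} $\kappa$, which sends an ad-invariant form $B$ to the class in $H^3(\g)$ of its Cartan $3$-form $B([X,Y],Z)$. He showed that $\kappa$ vanishes on positively graded Lie algebras, but not on every nilpotent Lie algebra.

Our first main result is that the Koszul map governs the whole classification. The automorphism group acts on the image $V$ of $\kappa$ through a finite group $\Gamma$. Over $\C$, two ad-invariant metrics are related by an automorphism if and only if their classes are related by $\Gamma$; over $\R$, finitely many explicit signs complete the list of invariants (Theorem~\ref{thm:main}). We also determine which classes come from metrics. Thus $\cM$ is always a Hausdorff orbifold, and its dimension is the rank of $\kappa$. For an irreducible complex Lie algebra we obtain
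\[\cM\cong V/\Gamma\qquad\text{or}\qquad\cM\cong(V\smallsetminus H)/\Gamma,\]
where $H$ is a hyperplane; the second case occurs precisely when all derivations are traceless (Corollary~\ref{cor:irreducible}). The situations considered in \cite{CdBR} correspond to $\dim V\leq1$.

Our second main result is the converse. Every finite linear group $\Gamma\subset\GL(V)$, with or without an invariant hyperplane, arises in this way from an irreducible $3$-step nilpotent Lie algebra (Theorem~\ref{thm:realization}). Hence the two families above are exactly the moduli spaces of irreducible complex Lie algebras. The step cannot be lowered, because $2$-step nilpotent Lie algebras have no moduli.

Both results extend to symmetric spaces. We show that a simply connected pseudo-Riemannian symmetric space is determined by its connection, a class in the third cohomology of its transvection algebra and finitely many signs, and that the class vanishes if and only if there is a nonisometric homothety (Theorem~\ref{thm:symmetric}). Every real quotient of the above form is the space of isometry classes of the metrics compatible with some solvable symmetric space (Theorem~\ref{thm:symrealization}).

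The classification combines the open orbit argument of Moser \cite{Mo}, used in the solitary case in \cite{CdBR}, with a description of the kernel of $\kappa$ which is part of an exact sequence in \cite{NW,Pi}. It is analogous to theorems of Mather--Yau type \cite{HZ,MY}, in which a potential is recovered from its Jacobi algebra together with a class. The realization theorem rests on a family of double extensions whose automorphisms are controlled by the discriminant of a trilinear form, that is, by Cayley's hyperdeterminant.

\smallskip

The paper is organized as follows. Section~\ref{sec:class} relates the Koszul map to the orbits of the automorphism group. Section~\ref{sec:moduli} contains the classification. In Section~\ref{sec:realization} we construct Lie algebras with prescribed moduli space, and Section~\ref{sec:symmetric} deals with symmetric spaces.

\section{The Cartan class}\label{sec:class}
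In this section we fix notation and describe the orbits of the connected automorphism group in cohomological terms.

We write $\g'$ for the commutator and $\mz(\g)$ for the center of $\g$. If $B$ is an ad-invariant symmetric form, then $\Omega_B(X,Y,Z)=B([X,Y],Z)$ is a closed $3$-form \cite{Ko}. We call $\kappa(B)=[\Omega_B]\in H^3(\g)$ the \emph{Cartan class} of $B$, and we say that $B$ is \emph{exact} if $\kappa(B)=0$. For linear maps $\psi,D\colon\g\to\g$ we set
\[\psi^*B=B(\psi\cdot,\psi\cdot),\qquad D\cdot B=B(D\cdot,\cdot)+B(\cdot,D\cdot).\]
The next two statements are known (see \cite{NW,Pi} and \cite{Co}, respectively); we include the short proofs.

\begin{lemma}\label{lem:exact}
If $B$ is ad-invariant and $D$ is a derivation, then $D\cdot B$ is ad-invariant and exact. If $g$ is an ad-invariant metric, every exact form equals $D\cdot g$ for some derivation $D$.
\end{lemma}
\begin{proof}
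Let $D$ be a linear map such that $D\cdot B$ is ad-invariant. This holds for derivations, since then $D\cdot B$ is the derivative of $\exp(tD)^*B$ at $t=0$. Decompose $\beta=2B(D\cdot,\cdot)$ as $D\cdot B+\omega$, with $\omega$ skew-symmetric. Then
\begin{align*}
2B(D[X,Y]-[DX,Y]-[X,DY],Z)&=\beta([X,Y],Z)-\beta(X,[Y,Z])-\beta(Y,[Z,X])\\
&=-(\Omega_{D\cdot B}+d\omega)(X,Y,Z).
\end{align*}
This proves the first claim. For the second, given $E$ with $\Omega_E=-d\omega$, define $D$ by $2g(D\cdot,\cdot)=E+\omega$. Then $D\cdot g=E$, and the same identity shows that $D$ is a derivation.
\end{proof}

\begin{corollary}\label{cor:graded}
Let $\g=\bigoplus_{i\geq0}\lie b_i$ be graded. An ad-invariant form that vanishes on $[\lie b_0,\lie b_0]\times\lie b_0$ is exact. In particular, if $\lie b_0$ is abelian, every ad-invariant form is exact.
\end{corollary}
\begin{proof}
The homogeneous components $B_l$ of $B$ are ad-invariant, and $\Omega_{B_0}=0$. The derivation $D=\sum i\,\id_{\lie b_i}$ satisfies $D\cdot B_l=lB_l$, so $B_l$ is exact for $l\neq0$.
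\end{proof}

In view of the application to symmetric spaces, we fix an automorphism $\theta$ of $\g$ with $\theta^2=\id$. Until the end of Section~\ref{sec:moduli}, all forms, ideals and linear maps are required to be $\theta$-invariant. The classification of ad-invariant metrics is the case $\theta=\id$. Lemma~\ref{lem:exact} remains true with this convention, because we can replace $D$ with $\frac12(D+\theta D\theta)$.

Let $\cS$ be the space of ad-invariant symmetric forms, $\cE\subset\cS$ the subspace of exact forms, and $\cK\subset\cS$ the open set of metrics, which we assume to be nonempty. Let $G$ be the group of automorphisms. It is an algebraic group, so its identity component $G^0$ in the Euclidean topology has finite index. We define
\[\cM=\cK/G,\qquad V=\kappa(\cS)\subset H^3(\g),\]
where $\cM$ has the quotient topology, and we denote by $\Gamma$ the image of $G$ in $\GL(V)$.

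\begin{proposition}\label{prop:orbits}
The group $G^0$ acts trivially on $V$, so $\Gamma$ is finite. The $G^0$-orbits in $\cK$ are the connected components of the fibers of $\kappa\colon\cK\to V$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:exact}, the Lie algebra of $G$ maps $\cS$ into $\cE$, so $G^0$ acts trivially on $\cS/\cE\cong V$. The fiber through $g$ is an open subset of the affine space $g+\cE$, and by the same lemma the tangent space to the orbit of $g$ is all of $\cE$. Thus each fiber is a disjoint union of open connected orbits.
\end{proof}

\section{The classification of ad-invariant metrics}\label{sec:moduli}
It remains to find the image of $\kappa\colon\cK\to V$ and the components of its fibers. We do this first for irreducible Lie algebras, and then in general.

A linear map $\phi\colon\g\to\g$ is called \emph{ad-invariant} if it commutes with every $\ad X$. For two such maps we have $\phi\phi'[X,Y]=[\phi'X,\phi Y]=\phi'\phi[X,Y]$. Therefore
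\begin{equation}\label{eq:commute}
\text{ad-invariant maps commute on $\g'$ and on $\g/\mz(\g)$.}
\end{equation}
Fix $g\in\cK$. The elements of $\cS$ are the forms $g_\phi=g(\phi\cdot,\cdot)$, with $\phi$ ad-invariant and self-adjoint. The adjoint $\phi^*$ of an ad-invariant map is ad-invariant, and it agrees with $\phi$ on $\g'$, because
\[g(\phi[X,Y],Z)=g(X,[\phi Y,Z])=g(X,[Y,\phi Z])=g([X,Y],\phi Z).\]
We say that $\g$ is \emph{irreducible} if it is not the orthogonal sum of two nonzero ideals. For $\theta=\id$, this is equivalent to irreducibility as a Lie algebra \cite[Proposition~1.6]{CdBR}.

\begin{lemma}\label{lem:lambda}
Let $\g$ be irreducible and nonabelian. Then there are a field $\F\in\{\R,\C\}$ containing $\K$ and a surjective $\K$-linear map $\lambda\colon\cS\to\F$ such that $\cK=\{B\in\cS\mid\lambda(B)\neq0\}$. Moreover, $\lambda(\cE)=\F$ if some derivation has nonzero trace, and $\lambda(\cE)=0$ otherwise.
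\end{lemma}
\begin{proof}
Let $C$ be the algebra of the restrictions to $\g'$ of ad-invariant maps. It is commutative, and each of its elements is the restriction of a self-adjoint $\phi$. The primary components of such a $\phi$ are mutually orthogonal ideals, so the minimal polynomial of $\phi$ is a power of an irreducible polynomial. Hence $C$ has no nontrivial idempotent, and it is a local algebra. Let $\res\colon C\to\F$ be the map onto its residue field, and define
\[\lambda(g_\phi)=\res(\phi|_{\g'}).\]
The eigenvalues of $\phi$ are $\lambda(g_\phi)$ and, if $\K=\R$, its conjugate. So $g_\phi$ is nondegenerate if and only if $\lambda(g_\phi)\neq0$.

If a derivation $D$ has nonzero trace, then $D+D^*$ is not nilpotent, so the exact form $D\cdot g=g_{D+D^*}$ is a metric. Conversely, suppose that $h$ is an exact metric. By Lemma~\ref{lem:exact} we have $h=D\cdot h$ for some derivation $D$, and so $\tr D=\frac12\dim\g\neq0$. We must show that $\lambda(\cE)=\F$ in this case.

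The automorphisms $\psi_t=\exp(tD)$, $t\in\R$, satisfy $\psi_t^*h=e^th$. Every $B\in\cS$ can be written as $h(\phi\cdot,\cdot)$ with $\phi$ ad-invariant, and then
\[\lambda(B)=\lambda(h)\res(\phi|_{\g'}),\qquad\psi_t^*B=e^t\,h(\psi_t^{-1}\phi\psi_t\,\cdot,\cdot).\]
Conjugation by $\psi_t$ is a continuous family of automorphisms of $C$, so it acts trivially on $\F$. Thus $\lambda(\psi_t^*B)=e^t\lambda(B)$. Differentiating, we get $\lambda(D\cdot B)=\lambda(B)$, and $D\cdot B$ is exact.
\end{proof}

We say that an irreducible nonabelian Lie algebra is \emph{of exact type} if it has a derivation with nonzero trace, and \emph{of traceless type} otherwise. In the latter case $\lambda$ descends to $V$.

For a general $\g$, fix a $g$-orthogonal decomposition into ideals
\[\g=\g_0\oplus\g_1\oplus\dots\oplus\g_k,\]
with $\g_0$ abelian and $\g_1,\dots,\g_k$ irreducible and nonabelian. Recall that $\mz(\g)=(\g')^\perp$. For $i\geq1$, a complement of $\mz(\g_i)\cap\g_i'$ in $\mz(\g_i)$ is a nondegenerate abelian ideal, so $\mz(\g_i)\subset\g_i'$. We denote by $\cS_i,\cK_i,V_i,\F_i,\lambda_i$ the objects attached to $\g_i$, and by $B_i$ the restriction of $B\in\cS$ to $\g_i$, extended by zero.

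\begin{lemma}\label{lem:sum}
We have $V=V_1\oplus\dots\oplus V_k$ and $\kappa(B)=\sum\kappa(B_i)$. A form $B\in\cS$ is nondegenerate if and only if each $B_i$ is nondegenerate on $\g_i$.
\end{lemma}
\begin{proof}
For $X,Y\in\g_i$ and $Z\in\g_j$ with $i\neq j$, we have $B([X,Y],Z)=B(X,[Y,Z])=0$. So $B'=B-\sum B_i$ vanishes on $\g'\times\g$, and $\Omega_{B'}=0$. The sum of the $V_i$ is direct, as one sees by restricting classes to each $\g_i$.

Write $B'=g_{\phi'}$ and $B_i=g_{\phi_i}$. The map $\phi'$ kills $\g'$, takes values in $\mz(\g)\subset\g_0\oplus\g'$, and sends $\g_0$ into $\mz(\g)\cap\g_0^\perp\subset\g'$. So it acts as zero on the successive quotients of the filtration $\g'\subset\g_0\oplus\g'\subset\g$, which is preserved by each $\phi_i$. Therefore $\det(\phi'+\sum\phi_i)=\prod\det(\phi_i|_{\g_i})$.
\end{proof}

Let $J$ be the set of indices $i\geq1$ such that $\g_i$ is of exact type. We define
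\[U=\{(v_1,\dots,v_k)\in V\mid\lambda_i(v_i)\neq0\text{ for all }i\notin J\},\qquad\Sigma=\pi_0\Bigl(\cK_0\times\prod_{i\in J}\F_i^*\Bigr).\]
For $h\in\cK$, let $\sigma(h)\in\Sigma$ be the component containing $\bigl(h_0,(\lambda_i(h_i))_{i\in J}\bigr)$. Over $\C$, the set $\Sigma$ is a point. Over $\R$ it is finite: $\sigma(h)$ records the signature of $h$ on each eigenspace of $\theta$ in $\g_0$, and the sign of $\lambda_i(h_i)$ for each $i\in J$ with $\F_i=\R$.

\begin{theorem}\label{thm:main}
Let $\g$ be a Lie algebra over $\K=\R,\C$ admitting an ad-invariant metric. The map $(\sigma,\kappa)$ induces a homeomorphism $\cK/G^0\to\Sigma\times U$. In particular:
\begin{enumerate}[label=(\roman*)]
\item for $\K=\C$, two ad-invariant metrics are related by an automorphism if and only if their Cartan classes lie in the same orbit of the finite group $\Gamma$, and $\cM$ is the affine variety $U/\Gamma$;
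\item for $\K=\R$, two ad-invariant metrics $h,h'$ are related by an automorphism if and only if $\sigma(\psi^*h)=\sigma(h')$ and $\kappa(\psi^*h)=\kappa(h')$ for some $\psi$ in a fixed set of representatives of the finite group $G/G^0$, and $\cM=(\Sigma\times U)/(G/G^0)$.
\end{enumerate}
In both cases all orbits are closed in $\cK$, and $\cM$ is a Hausdorff orbifold whose dimension over $\K$ is the rank of $\kappa$.
\end{theorem}
\begin{proof}
Consider the linear map
\[\Lambda\colon\cS\to\cS_0\times\prod_{i\in J}\F_i\times V,\qquad B\mapsto\bigl(B_0,(\lambda_i(B_i))_{i\in J},\kappa(B)\bigr).\]
It is surjective: the forms $B_i$ can be chosen independently, and for $i\in J$ we can give $\lambda_i(B_i)$ any value by adding an exact form. By Lemmas~\ref{lem:lambda} and~\ref{lem:sum},
\[\cK=\Lambda^{-1}\Bigl(\cK_0\times\prod_{i\in J}\F_i^*\times U\Bigr)\cong\ker\Lambda\times\cK_0\times\prod_{i\in J}\F_i^*\times U.\]
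Hence $(\sigma,\kappa)\colon\cK\to\Sigma\times U$ is continuous, open and surjective, and its fibers are the connected components of the fibers of $\kappa$. By Proposition~\ref{prop:orbits}, these are the $G^0$-orbits.

The finite group $G/G^0$ acts on $\cK/G^0=\Sigma\times U$, and this action covers its linear action on $U$. The remaining statements follow.
\end{proof}

\begin{corollary}\label{cor:irreducible}
Let $\g$ be an irreducible complex Lie algebra admitting an ad-invariant metric. If some derivation has nonzero trace, then $\cM\cong V/\Gamma$. Otherwise $\cM\cong(V\smallsetminus H)/\Gamma$, where $H\subset V$ is a $\Gamma$-invariant hyperplane.
\end{corollary}

\begin{corollary}\label{cor:homothety}
Let $g$ be an ad-invariant metric. If $g$ is exact, then $cg$ is in the orbit of $g$ for every $c>0$, and for every $c\neq0$ if $\K=\C$. Otherwise, the scalars $c$ such that $cg$ is in the orbit of $g$ form a finite cyclic group.
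\end{corollary}
\begin{proof}
If $g=D\cdot g$, then $\exp(tD)^*g=e^tg$. If $\kappa(g)\neq0$ and $\psi^*g=cg$, then $c$ is an eigenvalue of an element of $\Gamma$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:exact}, $\g$ is solitary in the sense of \cite{CdBR} if and only if $V=0$, and Theorem~\ref{thm:main} then gives \cite[Theorem~2.17]{CdBR}. On every other Lie algebra, $\cM$ is uncountable. If $\g$ is complex and irreducible with $\dim V=1$, Corollary~\ref{cor:irreducible} gives one or two metrics up to automorphisms and scale, in agreement with \cite[Proposition~2.21]{CdBR}. Over $\R$ that count needs a correction, because of the invariant $\sigma$.
\end{remark}

\begin{example}
Let $\g=\lie{su}(2)\otimes\R[t]/(t^3)$, and let $b$ be a positive definite ad-invariant metric on $\lie{su}(2)$. The ad-invariant forms on $\g$ are
\[(X\otimes p,Y\otimes q)\mapsto b(X,Y)\,\ell(pq),\]
where $\ell$ is a linear form on $\R[t]/(t^3)$. Such a form is exact if and only if $\ell(1)=0$, by Corollary~\ref{cor:graded} and restriction to $\lie{su}(2)$. So $V$ is spanned by the class of the Killing form, and $\Gamma$ is trivial. The form is a metric when $\ell(t^2)\neq0$, and the sign of $\ell(t^2)$ decides whether its signature is $(6,3)$ or $(3,6)$. Thus $\cM$ consists of two lines. Up to automorphisms and scale there are three metrics, according to whether $\ell(1)\ell(t^2)$ is positive, zero or negative.
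\end{example}

\section{Double extensions with prescribed moduli}\label{sec:realization}
In this section we prove the converse of Corollary~\ref{cor:irreducible}; here $\theta=\id$. We first attach a double extension to a finite family of linear forms on a local algebra, and compute its ad-invariant forms. We then show that every automorphism permutes the family. The construction comes in a nilpotent version (N) and a solvable version (S); the second will be used in Section~\ref{sec:symmetric}.

\subsection{The construction}
Let $\md$ have basis $x_k,y_k,m_k,\xi_k,\eta_k$, with $k\in\Z/3\Z$, and nonzero brackets
\[[x_k,y_k]=m_k,\quad[y_k,m_k]=\xi_k,\quad[m_k,x_k]=\eta_k,\quad[x_k,x_{k+1}]=\xi_{k+2},\quad[y_k,y_{k+1}]=\eta_{k+2}.\]
Set $L_k=\Span\{x_k,y_k\}$ and $L=\bigoplus L_k$. Let $M$ be the span of the $m_k$, and $Q$ the span of the $\xi_k$ and $\eta_k$. A double bracket of basis vectors is nonzero only when all three lie in one plane $L_k$, so the Jacobi identity holds. The metric $g_\md$ with nonzero products
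\[g_\md(x_k,\xi_k)=g_\md(y_k,\eta_k)=g_\md(m_k,m_k)=1\]
is ad-invariant, since $g_\md([\cdot,\cdot],\cdot)$ is the $3$-form
\[\sum_kx^k\wedge y^k\wedge m^k+x^1\wedge x^2\wedge x^3+y^1\wedge y^2\wedge y^3.\]
This form takes the value $1$ on the chain
\[c=\sum_kx_k\wedge y_k\wedge m_k-x_1\wedge x_2\wedge x_3-y_1\wedge y_2\wedge y_3.\]
The chain $c$ is a cycle. Indeed, for $\partial(X\wedge Y\wedge Z)=[X,Y]\wedge Z+[Y,Z]\wedge X+[Z,X]\wedge Y$, the boundary of the sum is $\sum(\xi_k\wedge x_k+\eta_k\wedge y_k)$, and the boundaries of the other two terms cancel it.

We fix one of the following skew-symmetric derivations $D$ of $\md$:
\begin{itemize}
\item[(N)] $Dx_1=\eta_2$, $Dy_2=-\xi_1$, and $D$ is zero on the other basis vectors;
\item[(S)] $D$ acts as $t_k$ on $x_k,\eta_k$, as $-t_k$ on $y_k,\xi_k$ and as zero on $M$, where $(t_1,t_2,t_3)=(1,1,-2)$.
\end{itemize}
The $2$-form $\omega=g_\md(D\cdot,\cdot)$ is $x^1\wedge y^2$ in case (N), and $\sum t_k(x^k\wedge\xi^k-y^k\wedge\eta^k)$ in case (S).

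Let $A=\K1\oplus\lie m$ be a finite-dimensional commutative algebra with $\lie m^2=0$. Its dual is an $A$-module, with $(ap)(b)=p(ab)$. Let $(v_i)_{i\in I}$ be a finite family of nonzero elements that generate the module $A^*$; repetitions are allowed. Put
\[R_i=A/\Ann(v_i),\qquad R=\prod_{i\in I}R_i.\]
Each $R_i$ is a local algebra whose maximal ideal has square zero. The map $r\mapsto rv_i$ embeds $R_i$ in $A^*$, and the form $v_i(rr')$ on $R_i$ is nondegenerate. Moreover, $A$ acts faithfully on $R$. We write $E_R=E\otimes R$ for a subspace $E\subset\md$, and $ur$ for $u\otimes r$. When an index $i$ is fixed, $u$ stands for $u\otimes1\in\md\otimes R_i$.

Let $(\g,g)$ be the double extension \cite{MR85} of $\md_R$ by the abelian Lie algebra $A$, where $a\in A$ acts as $D\otimes a$. Explicitly,
\[\g=A\oplus\md_R\oplus A^*,\]
and the nonzero brackets and scalar products are
\begin{gather*}
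[a,ur]=(Du)\,ar,\qquad[ur,u'r']=[u,u']\,rr'+\omega(u,u')\,rr'v_i,\\
g(a,p)=p(a),\qquad g(ur,u'r')=g_\md(u,u')\,v_i(rr'),
\end{gather*}
for $a\in A$, $p\in A^*$, $u,u'\in\md$ and $r,r'\in R_i$. We denote by $e$ the unit of $A$, seen as an element of $\g$. Multiplication by $a\in A$ is a self-adjoint ad-invariant map, so $g_a=g(a\,\cdot,\cdot)$ is an ad-invariant form.

The form $\omega$ vanishes on the pairs of vectors that are bracketed in $\partial c$. Hence the copy $c_i$ of $c$ in $\md\otimes R_i$ is a cycle of $\g$, and
\begin{equation}\label{eq:period}
\langle\kappa(g_a),c_i\rangle=v_i(a).
\end{equation}

Consider the isotropic ideal $\mj=Q_R\oplus A^*$. Its orthogonal $\mj^\perp=M_R\oplus\mj$ is abelian. Since the $v_i$ generate $A^*$, we have:
\begin{itemize}
\item[(N)] $\g'=\mj^\perp$, $\mz(\g)=\mj$ and $[\g,\g']=Q_R$, so $\g$ is $3$-step nilpotent;
\item[(S)] $\g'=\md_R\oplus A^*$, $\mz(\g)=A^*$, $\g''=\mj^\perp$, $[\g',\g'']=\mj$ and $[e,\g'']=Q_R$, so $\g$ is solvable.
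\end{itemize}
Set $\mq=\g/\mj$ in case (N), and $\mq=\g'/\mj$ in case (S). The formulas above show that automorphisms and ad-invariant maps of $\g$ induce maps of the same kind on $\mq$, and that ad-invariant maps preserve $Q_R$.

The Lie algebra $\mq$ is the direct sum of the Heisenberg algebras $(L_k\oplus\K m_k)\otimes R_i$ over $R_i$, together with the abelian ideal $A$ in case (N). Therefore
\[\mq/\mz(\mq)=\bigoplus_{i,k}L_{ik},\qquad L_{ik}=L_k\otimes R_i.\]
We call the $L_{ik}$ \emph{blocks}.

\begin{lemma}\label{lem:blocks}
An ad-invariant map of $\mq$ acts on each block $L_{ik}\subset\mq/\mz(\mq)$ as multiplication by an element of $R_i$. An automorphism of $\mq$ permutes the blocks.
\end{lemma}
\begin{proof}
By \eqref{eq:commute}, the ad-invariant maps induce a commutative algebra $E$ of endomorphisms of $\mq/\mz(\mq)$. It contains the blockwise multiplications $\prod_{i,k}R_i$, so each $\phi\in E$ preserves $L_{ik}$ and is $R_i$-linear on it. The identity $[\phi u,u]=0$, applied to $u=x_k,\,y_k,\,x_k+y_k$, shows that $\phi$ is a scalar on $L_{ik}$. Thus $E=\prod_{i,k}R_i$. The blocks are the images of the primitive idempotents of $E$, and automorphisms permute these by conjugation.
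\end{proof}

\begin{proposition}\label{prop:forms}
The Lie algebra $\g$ is irreducible. Every ad-invariant symmetric form on $\g$ can be written in a unique way as $B=g_a+B'$, with $a\in A$ and $B'(Q_R,\g)=0$. The form $B'$ is exact, and $B$ is nondegenerate if and only if $a\notin\lie m$.
\end{proposition}
\begin{proof}
Write $B=g_\phi$. By Lemma~\ref{lem:blocks}, for $u\in L_{ik}$ we have $\phi u\equiv r_{ik}u$ modulo $A\oplus\mj^\perp=Q_R^\perp$, for some $r_{ik}\in R_i$. Since $\phi$ is self-adjoint and preserves $Q_R$, it acts on $\Span\{\xi_k,\eta_k\}\otimes R_i$ as multiplication by $r_{ik}$. Fix $i$. For every $r\in R_i$,
\[v_i(r_{i3}r)=B([x_1r,x_2],x_3)=B(x_1r,[x_2,x_3])=v_i(r_{i1}r).\]
Permuting the indices cyclically, we find that $r_{i1},r_{i2},r_{i3}$ have a common value $r_i$.

Define $a\in A$ by $B(p,e)=p(a)$ for all $p\in A^*$. Let $(u,u')=(x_1,y_2)$ in case (N), and $(u,u')=(\eta_1,y_1)$ in case (S). Then $[ur,u']=rv_i$, $Du\in Q$ and $g_\md(Du,u')=1$, so
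\[v_i(ar)=B([ur,u'],e)=B([e,ur],u')=v_i(r_ir).\]
Hence $\phi$ acts on $Q_R$ as multiplication by $a$, which means that $B'=B-g_a$ vanishes on $Q_R\times\g$. The element $a$ is unique because $A$ acts faithfully on $R$.

The form $B'$ is pulled back from the quotient of $\g$ by the ideal generated by $Q_R$. In case (N) this quotient is $2$-step nilpotent, hence positively graded. In case (S) it is $\g/\mj$, which is graded with $A,L_R,M_R$ in degrees $0,1,2$. So $B'$ is exact by Corollary~\ref{cor:graded}.

Suppose that $\g=\g_1\oplus\g_2$ is an orthogonal sum of ideals. The projection on $\g_1$ acts on $Q_R$ as an idempotent of $A$, that is, as $0$ or $1$. We may therefore assume $Q_R\subset\g_2$. Then $\g_1\subset A\oplus\mj^\perp$, so $\g_1'\subset Q_R\cap\g_1=0$. Thus $\g_1$ is central and nondegenerate. As $\mz(\g)$ is isotropic, $\g_1=0$, and $\g$ is irreducible.

Finally, the class of $a$ in $A/\lie m=\K$ is an eigenvalue of $\phi$. By the proof of Lemma~\ref{lem:lambda}, it equals $\lambda(B)$, and $\F=\K$.
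\end{proof}

\subsection{Automorphisms}
We show that the automorphisms of $\g$ act on $V$ as the symmetries of the family $(v_i)$.

\begin{lemma}\label{lem:construct}
Let $\alpha$ be an automorphism of $A$, $s\in\K^*$, and $\pi$ a permutation of $I$ such that $v_{\pi(i)}\circ\alpha=sv_i$ for all $i$. Then $\g$ has an automorphism $\psi$ with $\psi^*g_a=g_{s\alpha^{-1}(a)}$ for all $a\in A$.
\end{lemma}
\begin{proof}
The map $\alpha$ induces isomorphisms $R_i\to R_{\pi(i)}$. Define
\[\psi(a)=\alpha(a),\qquad\psi(ur)=u\,\alpha(r),\qquad\psi(p)=s\,p\circ\alpha^{-1}.\]
Then $\psi(rv_i)=\alpha(r)v_{\pi(i)}$ for $r\in R_i$, and both claims follow from the formulas for the bracket and the metric.
\end{proof}

\begin{proposition}\label{prop:rigid}
For every automorphism $\psi$ of $\g$ there is a permutation $\pi$ of $I$ such that
\[\langle\kappa(\psi^*g_a),c_i\rangle=v_{\pi(i)}(a),\quad\text{for all }a\in A,\ i\in I.\]
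\end{proposition}
\begin{proof}
Fix $i$, and define $p\in A^*$ by $p(a)=\langle\kappa(\psi^*g_a),c_i\rangle$. The classes $\kappa(g_a)$ fill $V$ and $\psi$ acts invertibly on $V$, so $p\neq0$ by \eqref{eq:period}. Write $\Omega_a$ for the Cartan form of $g_a$, and $x,y$ for the coordinates on each plane $L_k$.

By Proposition~\ref{prop:forms}, $\psi^*g_a=g_{a'}+B'$ with $v_i(a')=p(a)$. For $u_k\in L_k\subset\md\otimes R_i$, the brackets $[y_k,m_k]$ and $[u_3,u_1]$ lie in $Q_R$. So $B'(m_k,m_k)=B'(x_k,[y_k,m_k])=0$ and $\Omega_{B'}(u_1,u_2,u_3)=0$. We obtain
\begin{align}
g_a(\psi m_k,\psi m_k)&=p(a),\label{eq:quadratic}\\
\Omega_a(\psi u_1,\psi u_2,\psi u_3)&=\bigl(x(u_1)x(u_2)x(u_3)+y(u_1)y(u_2)y(u_3)\bigr)\,p(a).\label{eq:cubic}
\end{align}

By Lemma~\ref{lem:blocks}, $\psi$ sends $L_{i1},L_{i2},L_{i3}$ to three distinct blocks $L_{j_kl_k}$, $k=1,2,3$. Thus, for $u\in L_k$,
\[\psi u\equiv\Psi_ku+a_k(u)\pmod{\mj^\perp},\]
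where $\Psi_ku\in L_{j_kl_k}$ and $a_k(u)\in A$; in case (S), $a_k=0$. We regard $\Psi_k$ as a $2\times2$ matrix over $R_{j_k}$, with determinant $\delta_k$. Then $\psi m_k=[\psi x_k,\psi y_k]\equiv m_{l_k}\delta_k$ modulo $\mj$, and \eqref{eq:quadratic} becomes
\begin{equation}\label{eq:delta}
p=\delta_k^2\,v_{j_k},\qquad k=1,2,3.
\end{equation}

Now expand the left-hand side of \eqref{eq:cubic}. The bracket of two summands coming from different arguments lies in $\mj$, so every term with an entry in $\mj^\perp$ vanishes. Up to the order of the entries, only two kinds of terms can be nonzero:
\begin{itemize}
\item terms in $L_{j1}\times L_{j2}\times L_{j3}$, given by $x^1\wedge x^2\wedge x^3+y^1\wedge y^2\wedge y^3$;
\item in case (N), terms in $L_{j1}\times L_{j2}\times A$, given by $\Omega_a(x_1r,y_2r',b)=v_j(abrr')$.
\end{itemize}
Since $p\neq0$, two of the three image blocks must be $L_{j1}$ and $L_{j2}$, for some $j\in I$. At the cost of a sign in \eqref{eq:cubic}, we can renumber the arguments so that these are the first and the second. By \eqref{eq:delta}, $p=\rho v_j$ with $\rho=\delta_1^2=\delta_2^2\in R_j$. As $\rho$ is a nonzero square, it is a unit.

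If the third image block is $L_{j3}$, write $\Psi_3w=x_3X(w)+y_3Y(w)$ for $w\in L_3$; otherwise put $X=Y=0$. Let $\ell(w)$ be the image of $a_3(w)$ in $R_j$. Since \eqref{eq:cubic} holds for every $a$, it is equivalent to the following identity of matrices over $R_j$, for all $w\in L_3$:
\[\Psi_1^{\,t}\begin{pmatrix}X(w)&\ell(w)\\0&Y(w)\end{pmatrix}\Psi_2=\pm\rho\begin{pmatrix}x(w)&0\\0&y(w)\end{pmatrix}.\]
Taking determinants, we get an identity of binary quadratic forms over $R_j$,
\[\delta_1\delta_2\,XY=\rho^2\,xy.\]
The right-hand side is nonzero, so the third image block is $L_{j3}$, and $\delta_3^2=\rho$ by \eqref{eq:delta}. The discriminant of $XY$ is $\delta_3^2$. Comparing discriminants gives
\[\rho^3=(\delta_1\delta_2\delta_3)^2=\rho^4.\]
Hence $\rho=1$ and $p=v_j$. Finally, $\psi$ maps the three blocks with index $i$ onto the three blocks with index $j$, so $\pi(i)=j$ defines a permutation.
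\end{proof}

\subsection{The realization theorem}
We can now prescribe the vector space, the finite group and the hyperplane.

\begin{theorem}\label{thm:realization}
Let $W\neq0$ be a finite-dimensional vector space over $\K=\R,\C$, and $\Delta\subset\GL(W)$ a finite group. Let $W^\circ$ be either $W$ or the complement of a $\Delta$-invariant hyperplane $H$. Then there are an irreducible $3$-step nilpotent Lie algebra admitting an ad-invariant metric and a linear isomorphism $V\cong W$ that identifies $\Gamma$ with $\Delta$ and $U$ with $W^\circ$, such that
\[\cM\cong W^\circ/\Delta.\]
\end{theorem}
\begin{proof}
The proof applies to both versions of the construction; version (N) gives the statement.

We first choose a family in $W^*$ whose group of linear symmetries is $\Delta$. Let $F\subset W^*\smallsetminus\{0\}$ be a finite $\Delta$-invariant spanning set. Its stabilizer $\Delta_0\subset\GL(W)$ is finite, so there is a nonzero $f\in W^*\smallsetminus F$ with trivial stabilizer in $\Delta_0$. Let $(v_i)$ list each element of $F$ once and each element of the $\Delta$-orbit of $f$ twice. A linear map that permutes this family, respecting multiplicities, lies in $\Delta_0$ and sends $f$ into its $\Delta$-orbit. Hence it lies in $\Delta$.

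Suppose that $W^\circ=W\smallsetminus H$. Choose a vector $1\in W$ spanning a $\Delta$-invariant complement of $H$, and let $A=W$, with unit $1$ and $\lie m=H$. The $v_i$ span $A^*$. By \eqref{eq:period} and Proposition~\ref{prop:forms}, the map $a\mapsto\kappa(g_a)$ identifies $W$ with $V$ and $W\smallsetminus H$ with $U=\kappa(\cK)$. There are no exact metrics, so $\Sigma$ is a point. If $\gamma\in\Delta$ and $\gamma(1)=s1$, then $\alpha=s\gamma^{-1}$ is an automorphism of $A$, and Lemma~\ref{lem:construct} gives $\psi$ with $\psi^*g_a=g_{\gamma(a)}$. So $\Delta\subset\Gamma$, and Proposition~\ref{prop:rigid} gives $\Gamma\subset\Delta$. The claim follows from Theorem~\ref{thm:main}.

Suppose that $W^\circ=W$. Let $A=\K1\oplus W$ with $\lie m=W$, and extend the $v_i$ by $v_i(1)=0$. They generate $A^*$, because $wv_i$ is $v_i(w)$ times the projection $A\to\K$ for $w\in W$. Applying Lemma~\ref{lem:construct} to $\alpha=\id_\K\oplus s\,\id_W$, we obtain automorphisms $\psi_s$ with
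\[\psi_s^*g_{t+w}=g_{st+w},\qquad s\in\K^*,\ t\in\K,\ w\in W.\]
In particular the metric $g=g_1$ is exact, by Corollary~\ref{cor:homothety}. As before, $w\mapsto\kappa(g_w)$ identifies $W$ with $V$, and now $U=V$. Lemma~\ref{lem:construct} for $\alpha=\id_\K\oplus\gamma^{-1}$ and $s=1$, together with Proposition~\ref{prop:rigid}, shows that $\Gamma=\Delta$. This proves the claim over $\C$. Over $\R$, the set $\Sigma$ has two elements, corresponding to the sign of $t$. The automorphism $\psi_{-1}$ interchanges them and acts trivially on $V$, so again $\cM\cong W/\Delta$.
\end{proof}

For $W=0$, the one-dimensional complex Lie algebra has $\cM$ equal to a point. Combining the theorem with Corollary~\ref{cor:irreducible}, we obtain:

\begin{corollary}
The moduli spaces of ad-invariant metrics on irreducible complex Lie algebras are exactly the varieties $W/\Delta$ and $(W\smallsetminus H)/\Delta$, where $\Delta\subset\GL(W)$ is a finite group and $H$ is a $\Delta$-invariant hyperplane.
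\end{corollary}

\begin{remark}
In particular, every quotient singularity appears in the moduli space of some nilpotent Lie algebra, and every finite cyclic group appears in Corollary~\ref{cor:homothety}. Saltman \cite{Sa} found finite linear groups for which $W/\Delta$ is not a rational variety. Hence the moduli space, which is always unirational over $\C$, need not be rational.
\end{remark}

\section{Symmetric spaces}\label{sec:symmetric}
In this last section we apply the above results to the classification of symmetric spaces up to isometry.

Let $(N,\nabla)$ be a simply connected affine symmetric space, with base point $o$. Its transvection algebra is $\g=\lie k\oplus\lie p$, where $\lie p=T_oN$ and $\lie k\subset\lie{gl}(\lie p)$ is spanned by the curvature operators. Let $\theta$ act as $1$ on $\lie k$ and as $-1$ on $\lie p$. We use the following standard facts (see \cite{CP,KO,KN}).
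\begin{itemize}
\item The pairs $(\g,\theta)$ obtained in this way are those in which $\lie k=[\lie p,\lie p]$ acts faithfully on $\lie p$.
\item The group of affine transformations fixing $o$ is the group $G$ of automorphisms of $\g$ commuting with $\theta$.
\item The metrics on $N$ with Levi-Civita connection $\nabla$ correspond to the $\lie k$-invariant metrics on $\lie p$. They are preserved by the transvection group, which acts transitively.
\end{itemize}
We call these metrics \emph{compatible} with $\nabla$.

A $\lie k$-invariant metric $b$ on $\lie p$ extends in a unique way to a $\theta$-invariant ad-invariant metric $g$ on $\g$. Indeed, we must have $\lie k\perp\lie p$ and $g(K,[X,Y])=b([K,X],Y)$ for $K\in\lie k$ and $X,Y\in\lie p$. The pair symmetry of the curvature tensor shows that this defines a symmetric form. It is invariant under $\lie p$, which generates $\g$, and it is nondegenerate because $\lie k$ acts faithfully. Thus the compatible metrics are identified with the set $\cK$ of the pair $(\g,\theta)$, and each of them has a Cartan class in $H^3(\g)$.

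\begin{theorem}\label{thm:symmetric}
Let $(N,\nabla)$ be a simply connected affine symmetric space admitting a compatible metric. Two compatible metrics $h,h'$ are isometric if and only if $\sigma(\psi^*h)=\sigma(h')$ and $\kappa(\psi^*h)=\kappa(h')$ for some $\psi$ in a fixed set of representatives of $G/G^0$. The space of isometry classes is the Hausdorff orbifold $(\Sigma\times U)/(G/G^0)$, of dimension $\dim V$.

Moreover, $(N,h)$ admits a homothety of ratio $c>0$ with $c\neq1$ if and only if $\kappa(h)=0$.
\end{theorem}
\begin{proof}
An isometry or a homothety between compatible metrics preserves $\nabla$. After composing it with an element of the transvection group, we may assume that it fixes $o$, so that it belongs to $G$. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:homothety}.
\end{proof}

Bi-invariant metrics on a simply connected Lie group are all compatible with the connection $\nabla_XY=\frac12[X,Y]$, so the theorem also classifies them up to isometries that need not be automorphisms.

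\begin{theorem}\label{thm:symrealization}
Let $W$, $\Delta$ and $W^\circ$ be as in Theorem~\ref{thm:realization}, with $\K=\R$. Then there is a simply connected affine symmetric space, with irreducible solvable transvection algebra, on which the space of isometry classes of compatible metrics is $W^\circ/\Delta$.
\end{theorem}
\begin{proof}
Let $\g$ be the Lie algebra given by version (S) in the proof of Theorem~\ref{thm:realization}. The involution
\[x_k\leftrightarrow y_k,\qquad\xi_k\leftrightarrow\eta_k,\qquad m_k\mapsto-m_k\]
is an isometric automorphism of $\md$ that anticommutes with $D$. Extending it $R$-linearly to $\md_R$, and by $-\id$ on $A\oplus A^*$, we obtain an involutive automorphism $\theta$ of $\g$. Its fixed space is
\[\lie k=\Span\{x_k+y_k,\ \xi_k+\eta_k\mid k\in\Z/3\Z\}\otimes R.\]
The element $e$ lies in $\lie p$, and $\ad e$ is invertible on $L_R\oplus Q_R\supset\lie k$. Hence $[e,\lie p]=\lie k$, and $\lie k$ acts faithfully on $\lie p$. So $\g$ is the transvection algebra of a symmetric space.

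The involution $\theta$ preserves every form $g_a$, and it commutes with the automorphisms of Lemma~\ref{lem:construct}. Therefore $V$, $U$, $\Sigma$ and $\Gamma$ are the same for $(\g,\theta)$ as for $\g$, and the automorphism $\psi_{-1}$ used in the case $W^\circ=W$ is still available. The statement follows from Theorem~\ref{thm:symmetric}.
\end{proof}

\end{document}
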